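\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bG}{\mathbf{\Gamma}}

\begin{document}

\title[Gelfand-Shilov smoothing for Maxwellian molecules]
{A short proof of Gelfand-Shilov smoothing for the non-cutoff homogeneous Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q20, 35B65}
\keywords{Boltzmann equation, Maxwellian molecules, Hermite expansion, Gelfand-Shilov class}

\begin{abstract}
Glangetas, Li and Xu showed that, for the homogeneous non-cutoff Boltzmann equation with Maxwellian molecules, a small $L^2$ fluctuation around the equilibrium enters the Gelfand-Shilov space $S^{1/2s}_{1/2s}$ at once and decays exponentially. We give a short proof of this theorem, which computes no matrix coefficient of the nonlinear operator. A pointwise bound on two derivatives of an average over a circle shows that this operator loses only the power $s$ of the harmonic oscillator. The theorem then follows from Duhamel's formula on each Hermite level. The proof also gives a smallness threshold independent of the collision kernel, and the optimal decay rate in $L^2$.
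\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

This note concerns the Cauchy problem
\begin{equation}\label{boltz}
\partial_t f=Q(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
for the velocity distribution $f(t,v)$, $t\ge0$, $v\in\R^3$, of a spatially homogeneous gas of Maxwellian molecules. The collision operator is
\[
Q(g,f)(v)=\int_{\R^3}\int_{\mathbb S^2}
b\Big(\frac{v-v_*}{|v-v_*|}\cdot\sigma\Big)
\big(g(v_*')f(v')-g(v_*)f(v)\big)\,d\sigma\,dv_*,
\]
with
\[
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma,\qquad
v_*'=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\sigma .
\]
The kernel $b\ge0$ is supported in $[0,1]$, and for some $0<s<1$,
\begin{equation}\label{beta}
\beta(\theta):=2\pi\, b(\cos2\theta)|\sin 2\theta|\approx|\theta|^{-1-2s}
\quad\text{as }\theta\to0 .
\end{equation}
As usual, $\beta$ is integrable away from $0$, and the integral over $\mathbb S^2$ is taken in the azimuth first. We write $d\nu=2\beta(\theta)\,d\theta$ on $(0,\pi/4]$.

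Let $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. The substitution $f=\mu+\sqrt\mu\,g$ turns \eqref{boltz} into
\begin{equation}\label{cauchy}
\partial_t g+\cL g=\bG(g,g),\qquad g|_{t=0}=g_0,
\end{equation}
where
\[
\bG(g,h)=\mu^{-1/2}Q(\sqrt\mu\, g,\sqrt\mu\, h),\qquad
\cL g=-\bG(\sqrt\mu,g)-\bG(g,\sqrt\mu).
\]
The kernel of $\cL$ is $\cN=\sqrt\mu\,\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$. We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the scalar product and the norm of $L^2=L^2(\R^3)$. A global weak solution of \eqref{cauchy} is a function $g\in L^\infty([0,\infty);L^2)$ such that
\begin{equation}\label{weak}
(g(t),\phi(t))-(g_0,\phi(0))
=\int_0^t\Big[(g,\partial_\tau\phi)+\big(\bG(g,g)-\cL g,\phi\big)\Big]d\tau
\end{equation}
for all $t\ge0$ and $\phi\in C^1([0,\infty);\mathscr S(\R^3))$. We check in Section \ref{S2} that $\bG(g,g)$ and $\cL g$ are tempered distributions for every $g\in L^2$.

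The singularity \eqref{beta} has a smoothing effect. Barbaroux, Hundertmark, Ried and Vugalter \cite{BHRV} proved Gevrey smoothing for weak solutions of \eqref{boltz} with large data. Near equilibrium, the fluctuation $g$ gains decay in $v$ as well as regularity. Both are measured by the harmonic oscillator $\cH=-\Delta+|v|^2/4$, through the Gelfand-Shilov space
\begin{equation}\label{GS}
S^{1/2s}_{1/2s}(\R^3)=\big\{g\in L^2:\ e^{\tau\cH^s}g\in L^2\text{ for some }\tau>0\big\}
\end{equation}
(see the Appendix). Lerner, Morimoto, Pravda-Starov and Xu \cite{LMPX} established smoothing in this space for small radial fluctuations. Glangetas, Li and Xu \cite{GLX} then removed the radial symmetry. Theirs is the only proof of the general case that we know. It computes the coefficients of $\bG$ in the Laguerre and spherical harmonic basis, proves an orthogonality relation between them, and estimates their sums, in order to reach a trilinear energy inequality.

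Both \cite{LMPX} and \cite{GLX} rest on the fact that $\bG$ adds Hermite degrees. This triangular structure goes back to the moment equations of Ikenberry and Truesdell \cite{IT} and to Bobylev \cite{Bob}. Karlin \cite{Kar} has recently given it a basis-free form, and deduced the relaxation of each finite set of Hermite levels in the cutoff case. The difficulty lies in summing over all the levels, and this is the step that we simplify.

We shall prove the following statement.

\begin{theorem}\label{main}
Assume \eqref{beta} with $0<s<1$, and let $g_0\in L^2\cap\cN^\perp$ satisfy $\|g_0\|\le 1/200$. Then \eqref{cauchy} has a global weak solution $g\in C([0,\infty);L^2)$, and $g(t)\in S^{1/2s}_{1/2s}(\R^3)$ for every $t>0$. There is $c_*>0$, depending only on $b$, such that
\begin{equation}\label{rate}
\big\|e^{\delta c_*t\,\cH^s}g(t)\big\|\le 2\,e^{-(1-\delta)\lambda_{2,0}t}\,\|g_0\|
\qquad\text{for all } t\ge0,\ 0\le\delta\le1,
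\end{equation}
where
\[
\lambda_{2,0}=\int_{-\pi/4}^{\pi/4}\beta(\theta)(1-\sin^4\theta-\cos^4\theta)\,d\theta>0 .
\]
\end{theorem}

\begin{remark}
The choice $\delta=3/4$ gives \cite[Theorem 1.1]{GLX}, with $\varepsilon_0=200^{-2}$, $c_0=3c_*/4$ and $C=2$ in the notation of that paper. The choice $\delta=0$ gives the best possible rate in $L^2$; see Remark \ref{last}.
\end{remark}

The main step is the inequality
\[
\|\cH^{-s}\bG(f,g)\|\le C\|f\|\,\|g\|,\qquad f\in\cN^\perp .
\]
It involves no angular derivative, although $\cL$ does. The reason is that $f/\sqrt\mu$ is orthogonal to the affine functions in $L^2(\mu\,dv)$. In the weak form of $\bG(f,g)$, it therefore suffices to control two derivatives of the test function with respect to $v_*$. After averaging over the azimuth, each of these derivatives produces a factor $\sin\theta$, and $\sin^2\theta$ is integrable against $\beta$.

Several ingredients come from earlier work. The subadditive exponential weight and the induction on the degree are those of \cite{LMPX,GLX}. Collisions are treated as a linear operator on functions of two velocities by Kac \cite{Kac}, and by Imbert, Silvestre and Villani \cite{ISV}. Our pointwise bound is a second order relative of Tanaka's coupling of collision circles \cite{Tan} and of Villani's gradient formula \cite{Vil}. Taking the supremum in time before summing over the modes is a device from fluid mechanics \cite{CL,LS}, used for the Boltzmann equation in \cite{DLSS}. The proof itself quotes only standard properties of Hermite polynomials and spherical harmonics, and the description \eqref{GS}.

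Section \ref{S2} decomposes the operators along the Hermite levels and constructs a formal solution. Section \ref{S3} derives the bilinear estimate from the pointwise bound, and Section \ref{S4} deduces Theorem \ref{main}. The pointwise bound is proved in Section \ref{S5}. The Appendix collects some classical facts.

\section{The Hermite decomposition of the Boltzmann operators}\label{S2}

\subsection{Spectrum of the linear operator}

Let $E_n$ be the space of polynomials on $\R^3$ of degree at most $n$ which are orthogonal in $L^2(\mu\,dv)$ to all polynomials of degree less than $n$. Then $V_n=\sqrt\mu\,E_n$ is the eigenspace of $\cH$ for the eigenvalue $n+\frac32$, and $L^2=\bigoplus_{n\ge0}V_n$. Let $\Pi_n$ be the orthogonal projection onto $V_n$. Note that
\[
V_0\oplus V_1\subset\cN\subset V_0\oplus V_1\oplus V_2 .
\]
For $H\in E_n$ one has $\partial_iH\in E_{n-1}$ and $\int|\nabla H|^2\mu\,dv=n\int H^2\mu\,dv$. Using this twice, we get for any polynomial $H=\sum_jH_j$, $H_j\in E_j$,
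\begin{equation}\label{hermite}
\int|\nabla^2H|^2\mu\,dv=\sum_j j(j-1)\int H_j^2\,\mu\,dv .
\end{equation}
Here and below, matrices carry the Hilbert--Schmidt norm.

The operator $\cL$ maps $V_n$ into itself and is symmetric. Its eigenvalues on $V_n$, found by Wang Chang and Uhlenbeck \cite{WU}, are
\begin{equation}\label{eigen}
\lambda_{k,l}=\int\Big(1+\delta_{n,0}-\cos^n\theta\,P_l(\cos\theta)-\sin^n\theta\,P_l(\sin\theta)\Big)d\nu,
\qquad 2k+l=n,
\end{equation}
where $P_l$ is the Legendre polynomial. The pairs with $k+l\le1$ correspond to $\cN$, and the others to $\cN^\perp$. A short derivation is included in the Appendix.

We shall compare both $\cL$ and $\bG$ with the sequence
\[
\Lambda_n=\int\min(1,n\sin^2\theta)\,d\nu,\qquad n\ge1 .
\]
It is nondecreasing and satisfies
\begin{equation}\label{Lambda}
\Lambda_{j+k}\le\Lambda_j+\Lambda_k,\qquad \Lambda_n\approx n^s .
\end{equation}
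The first property holds for the integrand. For the second, fix a small $\theta_0>0$ and split the integral at $\theta_0/\sqrt n$. By \eqref{beta}, the inner part is comparable to $n^s$ and the outer part is $O(n^s)$.

\begin{lemma}\label{linear}
For $n\ge2$, we have $\cL\ge\max(\lambda_{2,0},\Lambda_n/10)$ on $V_n\cap\cN^\perp$.
\end{lemma}

\begin{proof}
Let $n\ge4$. Since $|P_l|\le1$, the integrand in \eqref{eigen} is at least $1-\cos^n\theta-\sin^n\theta$. This is at least $1-\cos^4\theta-\sin^4\theta$, so $\lambda_{k,l}\ge\lambda_{2,0}$. It is also at least
\[
\cos^2\theta\,(1-\cos^{n-2}\theta)\ge\tfrac12\big(1-e^{-\frac n4\sin^2\theta}\big)
\ge\tfrac1{10}\min(1,n\sin^2\theta),
\]
where we used $n-2\ge n/2$, concavity, and $1-e^{-1/4}\ge\frac15$. Hence $\lambda_{k,l}\ge\Lambda_n/10$.

For $n=2,3$, the eigenvalues in question are $\lambda_{0,2}$, $\lambda_{1,1}$ and $\lambda_{0,3}$. Their integrands are $3$, $2$ and $\frac92$ times $\sin^2\theta\cos^2\theta$, while that of $\lambda_{2,0}$ is $2\sin^2\theta\cos^2\theta$. So they are at least $\lambda_{2,0}$, and $\lambda_{2,0}\ge\Lambda_4/10\ge\Lambda_n/10$ by the first case.
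\end{proof}

\subsection{Triangular structure of the nonlinear operator}

From now on we write $f=\sqrt\mu F$, $g=\sqrt\mu\, G$, $h=\sqrt\mu H$ for generic fluctuations. A function $F$ on $\R^3$ is also regarded as the function $F(v)$ of the pair $(v,v_*)$, and $F_*$ stands for $F(v_*)$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\otimes$ be the scalar product and the norm of $L^2(\mu\mu_*\,dv\,dv_*)$. The analogue of $E_n$ in six variables is the orthogonal sum
\[
\cE_n=\bigoplus_{j+k=n}\operatorname{span}\{F_*G:\ F\in E_j,\ G\in E_k\}.
\]
Let $A_\theta\Phi(v,v_*)$ be the mean of $\Phi(v',v_*')$ over the circle of those $\sigma$ which make the angle $2\theta$ with $v-v_*$, and put
\[
K\Phi=\int(A_\theta\Phi-\Phi)\,d\nu .
\]
Since $\mu(v')\mu(v_*')=\mu\mu_*$, the definition of $\bG$ reads
\begin{equation}\label{lift}
\bG(f,g)=\sqrt\mu\int_{\R^3}K(F_*G)\,\mu_*\,dv_* .
\end{equation}

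\begin{lemma}\label{average}
The operator $A_\theta$ is a self-adjoint contraction of $L^2(\mu\mu_*\,dv\,dv_*)$. It preserves the integral against $\mu\mu_*$ and leaves each $\cE_n$ invariant. The operator $K$ maps $\cE_n$ into itself, and is symmetric there with norm at most $n(n+1)\Lambda_1$.
\end{lemma}

\begin{proof}
Use the orthogonal coordinates $w=(v+v_*)/\sqrt2$, $u=(v-v_*)/\sqrt2$, in which $\mu\mu_*=\mu(w)\mu(u)$. The operator $A_\theta$ fixes $w$ and $|u|$, and averages over the directions at angle $2\theta$ from $u$. By the Funk--Hecke formula \eqref{FH}, it multiplies $w^\alpha|u|^{2k}Y_l(u)$ by $P_l(\cos2\theta)\in[-1,1]$, for any homogeneous harmonic polynomial $Y_l$ of degree $l$. Different values of $l$ give orthogonal functions, so $A_\theta$ is a self-adjoint contraction. As $A_\theta1=1$, it preserves the integral.

The above products of a given total degree span the homogeneous polynomials of that degree. Thus $A_\theta$ preserves the polynomials of degree at most $n$ for each $n$, and by self-adjointness it preserves $\cE_n$. Finally, $|P_l'|\le l(l+1)/2$ on $[-1,1]$, so $|1-P_l(\cos2\theta)|\le n(n+1)\sin^2\theta$ for $l\le n$. Integration against $d\nu$ gives the bound on $K$.
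\end{proof}

\begin{proposition}\label{grading}
We have $\bG(V_j,V_k)\subset V_{j+k}$. Let $F=\sum F_j$ and $G=\sum G_k$ be polynomials, with $F_j\in E_j$, $G_k\in E_k$, and set $\Phi_n=\sum_{j+k=n}F_j(v_*)G_k(v)$. Then, for $h\in V_n$,
\begin{equation}\label{dual}
(\bG(f,g),h)=\langle\Phi_n,KH\rangle,\qquad
\|\Phi_n\|_\otimes^2=\sum_{j+k=n}\|\Pi_jf\|^2\|\Pi_kg\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
The component of $F_*G$ in $\cE_n$ is $\Phi_n$, and its terms are mutually orthogonal. Integration against $\mu_*\,dv_*$ maps $\cE_n$ into $E_n$. The claims now follow from \eqref{lift} and Lemma \ref{average}.
\end{proof}

In particular $\|\Pi_n\bG(f,g)\|\le n(n+1)\Lambda_1\|\Phi_n\|_\otimes$, which gives the crude bound
\[
\|\cH^{-2}\bG(f,g)\|\le\Lambda_1\|f\|\,\|g\| .
\]
Therefore $\bG$ and $\cL$ extend to continuous maps
\begin{equation}\label{W}
\bG:L^2\times L^2\to W,\qquad \cL:L^2\to W,\qquad
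W=\{h\in\mathscr S':\ \cH^{-2}h\in L^2\}.
\end{equation}
These extensions agree with the usual weak form of the collision operator (see the Appendix).

\subsection{The formal solution}

Let $g_0\in L^2\cap\cN^\perp$, so that $g_0=\sum_{n\ge2}\Pi_ng_0$. We look for a solution $g=\sum_{n\ge2}g_n$ with $g_n(t)\in V_n$. By Proposition \ref{grading}, the problem \eqref{cauchy} becomes
\begin{equation}\label{ode}
\partial_tg_n+\cL g_n=q_n:=\sum_{\substack{j+k=n\\ j,k\ge2}}\bG(g_j,g_k),
\qquad g_n(0)=\Pi_ng_0,\qquad n\ge2 .
\end{equation}
The space $V_n$ has finite dimension, and $q_n$ involves only $g_2,\dots,g_{n-2}$. So \eqref{ode} is solved recursively, for all $t\ge0$, by
\begin{equation}\label{duhamel}
g_n(t)=e^{-t\cL}\Pi_ng_0+\int_0^te^{-(t-\tau)\cL}q_n(\tau)\,d\tau .
\end{equation}
Both $\Pi_ng_0$ and $q_n$ lie in $V_n\cap\cN^\perp$; for $q_n$ this is because $q_2=q_3=0$.

\section{The bilinear estimate}\label{S3}

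The following pointwise inequality contains all the collision geometry that we need. Its proof is given in Section \ref{S5}.

\begin{proposition}\label{pointwise}
For every polynomial $H$ on $\R^3$ and $0<\theta\le\pi/4$,
\begin{equation}\label{hessian}
\big|\nabla_{v_*}^2A_\theta H\big|^2\le12\,\sin^4\theta\;A_\theta\big(|\nabla^2H|^2\big).
\end{equation}
\end{proposition}

It improves the factor $n(n+1)\Lambda_1$ of the crude bound to a multiple of $\Lambda_n$.

\begin{proposition}\label{bilinear}
Let $f,g\in L^2$ with $\Pi_0f=\Pi_1f=0$. Then, for $n\ge2$,
\begin{equation}\label{key}
\|\Pi_n\bG(f,g)\|\le\sqrt6\,\Lambda_n
\Big(\sum_{j+k=n}\|\Pi_jf\|^2\|\Pi_kg\|^2\Big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{W}, we may assume that $F$ and $G$ are polynomials. Let $R$ be the orthogonal projection of $L^2(\mu\mu_*\,dv\,dv_*)$ which removes the Hermite levels $0$ and $1$ in the variable $v_*$. For every polynomial $\Phi$, formula \eqref{hermite} in that variable gives
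\[
2\|R\Phi\|_\otimes^2\le\|\nabla_{v_*}^2\Phi\|_\otimes^2 .
\]
Take $h\in V_n$ with $\|h\|=1$, and apply this to $\Phi=A_\theta H$. We use \eqref{hessian}, the fact that $A_\theta$ preserves the integral, and \eqref{hermite} again:
\[
2\|RA_\theta H\|_\otimes^2\le12\sin^4\theta\int|\nabla^2H|^2\mu\,dv=12\,n(n-1)\sin^4\theta .
\]
Since $R$ and $A_\theta$ are contractions, we also have $\|RA_\theta H\|_\otimes\le1$. Thus
\[
\|RA_\theta H\|_\otimes\le\sqrt6\,\min(1,n\sin^2\theta).
\]
Now $RH=0$, because $H$ does not depend on $v_*$, and $R\Phi_n=\Phi_n$ by the assumption on $f$. Hence, by \eqref{dual},
\[
|(\bG(f,g),h)|=\Big|\int\langle\Phi_n,RA_\theta H\rangle\,d\nu\Big|
\le\sqrt6\,\Lambda_n\|\Phi_n\|_\otimes .
\]
Taking the supremum over $h$ gives \eqref{key}.
\end{proof}

\begin{remark}
Dividing \eqref{key} by $(n+\frac32)^s\approx\Lambda_n$, squaring and summing over $n$, we obtain the inequality $\|\cH^{-s}\bG(f,g)\|\le C\|f\|\,\|g\|$ of the Introduction.
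\end{remark}

\section{The proof of Theorem \ref{main}}\label{S4}

\subsection{The bound on the Hermite levels}

Let $g_n$ be given by \eqref{duhamel}, and put
\[
\rho_n=\max\Big(\lambda_{2,0},\frac{\Lambda_n}{20}\Big),\qquad
a_n=\sup_{t\ge0}\,e^{\rho_nt}\|g_n(t)\|,\qquad n\ge2 .
\]

\begin{proposition}\label{uniform}
If $\|g_0\|\le1/200$, then $\sum_{n\ge2}a_n^2\le4\|g_0\|^2$.
\end{proposition}

\begin{proof}
We first show, by induction on $n$, that $a_n$ is finite and that
\begin{equation}\label{recursion}
a_n\le\|\Pi_ng_0\|+50\,d_n,\qquad\text{where}\quad
d_n^2=\sum_{\substack{j+k=n\\ j,k\ge2}}a_j^2a_k^2 .
\end{equation}
By Lemma \ref{linear}, the first term in \eqref{duhamel} has norm at most $e^{-\rho_nt}\|\Pi_ng_0\|$. This settles the cases $n=2,3$. For $n\ge4$, apply \eqref{key} with both arguments equal to $g_2+\dots+g_{n-2}$. Since $\sqrt6\,\Lambda_n\le50\rho_n$, we get
\[
\|q_n(\tau)\|\le50\,\rho_n\,d_n\max_{\substack{j+k=n\\ j,k\ge2}}e^{-(\rho_j+\rho_k)\tau}.
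\]
By Lemma \ref{linear} and \eqref{Lambda}, there are two possibilities:
\begin{itemize}
\item if $\rho_n=\Lambda_n/20$, then $\cL\ge2\rho_n$ on $V_n\cap\cN^\perp$, and $\rho_j+\rho_k\ge\rho_n$;
\item if $\rho_n=\lambda_{2,0}$, then $\cL\ge\rho_n$ on $V_n\cap\cN^\perp$, and $\rho_j+\rho_k\ge2\rho_n$.
\end{itemize}
Up to the change of variable $\tau\mapsto t-\tau$, both lead to the same bound for the norm of the integral in \eqref{duhamel}, namely
\[
50\,\rho_nd_n\int_0^te^{-\rho_n(t-\tau)}e^{-2\rho_n\tau}\,d\tau\le50\,d_n\,e^{-\rho_nt}.
\]
This proves \eqref{recursion}.

Now let $X_N=(\sum_{2\le n\le N}a_n^2)^{1/2}$, with $X_0=X_1=0$. Since $\sum_{n\le N}d_n^2\le X_{N-2}^4$, the triangle inequality in $\ell^2$ and \eqref{recursion} give
\[
X_N\le\|g_0\|+50X_{N-2}^2,\qquad N\ge2 .
\]
If $X_{N-2}\le2\|g_0\|$, then $X_N\le\|g_0\|+200\|g_0\|^2\le2\|g_0\|$. By induction, this bound holds for every $N$.
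\end{proof}

\subsection{Convergence to a weak solution}

The $g_n(t)$ are mutually orthogonal, and $\|g_n(t)\|\le a_n$. By Proposition \ref{uniform}, the series $g=\sum_{n\ge2}g_n$ converges in $L^2$, uniformly for $t\ge0$. Its sum is bounded and continuous in $L^2$, and $g(0)=g_0$. By \eqref{W}, the function $\bG(g,g)-\cL g$ is continuous with values in $W$. By Proposition \ref{grading} and continuity, its component in $V_n$ is $q_n-\cL g_n$ for $n\ge2$, and is zero for $n=0,1$. Hence \eqref{ode} shows that the two sides of
\[
g(t)=g_0+\int_0^t\big(\bG(g,g)-\cL g\big)(\tau)\,d\tau
\]
have the same Hermite components, so they are equal in $W$. Therefore $g\in C^1([0,\infty);W)$ and $g$ solves \eqref{cauchy}. Integrating $\frac{d}{dt}(g(t),\phi(t))$ gives \eqref{weak}.

\subsection{Gelfand-Shilov regularity and decay}

By \eqref{Lambda},
\[
c_*:=\inf_{n\ge2}\frac{\Lambda_n}{20\,(n+\frac32)^s}>0 .
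\]
The maximum of two numbers dominates their convex combinations, so for $0\le\delta\le1$,
\[
\rho_n\ge\delta c_*\big(n+\tfrac32\big)^s+(1-\delta)\lambda_{2,0}.
\]
Proposition \ref{uniform} then yields
\[
\big\|e^{\delta c_*t\,\cH^s}g(t)\big\|^2
\le\sum_{n\ge2}e^{2\delta c_*t(n+\frac32)^s-2\rho_nt}\,a_n^2
\le4\,e^{-2(1-\delta)\lambda_{2,0}t}\|g_0\|^2 .
\]
This is \eqref{rate}. By \eqref{GS}, it implies that $g(t)\in S^{1/2s}_{1/2s}(\R^3)$ for $t>0$, and Theorem \ref{main} follows. \qed

\begin{remark}\label{last}
Let $g_0\in V_3$ be a small eigenfunction of $\cL$ for the eigenvalue $\lambda_{1,1}=\lambda_{2,0}$. Then $\|g(t)\|\ge\|g_3(t)\|=e^{-\lambda_{2,0}t}\|g_0\|$, so the rate in \eqref{rate} for $\delta=0$ cannot be improved. Note also that Proposition \ref{uniform} does not use $\Lambda_n\approx n^s$. It holds for every kernel with $0<\int\sin^2\theta\,d\nu<\infty$.
\end{remark}

\section{The estimate of the circle averages}\label{S5}

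It remains to prove Proposition \ref{pointwise}. Fix $v$ and $\theta$, and put $z=v_*-v$. Both sides of \eqref{hessian} are polynomials by Lemma \ref{average}, so we may assume that $r=|z|>0$. Writing $\sigma=-\cos2\theta\,z/|z|+\sin2\theta\,e$, we see that $v'-v$ runs over the circle
\begin{equation}\label{circle}
C(z)=\big\{\sin^2\theta\,z+\sin\theta\cos\theta\,|z|\,e:\ e\perp z,\ |e|=1\big\}.
\end{equation}
Thus $\Psi(z):=A_\theta H(v,v+z)$ is the mean of $H(v+y)$ over $y\in C(z)$. Two facts are clear from \eqref{circle}. First, $|y|=r\sin\theta$ on $C(z)$. Second, a linear similarity $S$ maps $C(z)$, with its uniform probability measure, onto $C(Sz)$.

We compute the second derivative of $\Psi$ along a unit vector $\xi$ by moving the circle with similarities. Choose orthonormal coordinates $\R^3=\mathbb C\times\R$ in which $z=(r,0)$ and $\xi=(r\zeta,0)$, where $\zeta\in\mathbb C$ and $|\zeta|=1/r$. In these coordinates, $C(z)$ is parametrized by
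\[
y(\varphi)=(y_1,y_2,y_3)=r\sin\theta\,(\sin\theta,\ \cos\theta\cos\varphi,\ \cos\theta\sin\varphi).
\]
For small real $t$, the map
\[
S_ty=\big((1+t\zeta)(y_1+iy_2),\ |1+t\zeta|\,y_3\big)
\]
is a similarity, and $S_tz=z+t\xi$. Therefore
\[
\Psi(z+t\xi)=\int_0^{2\pi}H\big(v+S_ty(\varphi)\big)\frac{d\varphi}{2\pi}.
\]
Since $|1+t\zeta|=1+t\operatorname{Re}\zeta+\frac12t^2(\operatorname{Im}\zeta)^2+O(t^3)$, the derivatives of $S_t$ at $t=0$ satisfy
\[
|\dot Sy|\le|\zeta|\,|y|=\sin\theta,\qquad \ddot Sy=(\operatorname{Im}\zeta)^2\,y_3\,e_3 .
\]
With all derivatives of $H$ evaluated at $v+y(\varphi)$, the chain rule gives
\[
\nabla^2\Psi(z)(\xi,\xi)=\int_0^{2\pi}\nabla^2H(\dot Sy,\dot Sy)\frac{d\varphi}{2\pi}
+(\operatorname{Im}\zeta)^2\int_0^{2\pi}y_3\,\partial_3H\,\frac{d\varphi}{2\pi}.
\]
In the last term we use $y_3=-\partial_\varphi y_2$ and integrate by parts:
\[
\int_0^{2\pi}y_3\,\partial_3H\,\frac{d\varphi}{2\pi}
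=\int_0^{2\pi}y_2\,\nabla^2H(e_3,\partial_\varphi y)\,\frac{d\varphi}{2\pi}.
\]
Both $|y_2|$ and $|\partial_\varphi y|$ are at most $r\sin\theta$, and $(\operatorname{Im}\zeta)^2\le r^{-2}$. Consequently
\[
|\nabla^2\Psi(z)(\xi,\xi)|\le2\sin^2\theta\int_0^{2\pi}\big|\nabla^2H\big(v+y(\varphi)\big)\big|\,\frac{d\varphi}{2\pi}
=2\sin^2\theta\;A_\theta\big(|\nabla^2H|\big).
\]
As $\xi$ is arbitrary, the right-hand side bounds the modulus of each of the three eigenvalues of $\nabla^2\Psi(z)=\nabla^2_{v_*}A_\theta H$. By the Cauchy--Schwarz inequality on the circle,
\[
\big|\nabla^2_{v_*}A_\theta H\big|^2\le12\sin^4\theta\,\big(A_\theta|\nabla^2H|\big)^2
\le12\sin^4\theta\;A_\theta\big(|\nabla^2H|^2\big),
\]
which is \eqref{hessian}. \qed

\section{Appendix}\label{S6}

Nothing in this section is new. It is included so that the reader can check the definitions and the normalizations.

\subsection{Gelfand-Shilov spaces}

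For $p\ge\frac12$, the space $S^p_p(\R^3)$ consists of the smooth functions $g$ for which there are $A,C>0$ with
\[
\sup_v|v^\gamma\partial^\alpha g(v)|\le CA^{|\alpha|+|\gamma|}(\alpha!\,\gamma!)^p
\qquad\text{for all }\alpha,\gamma\in\mathbb N^3 .
\]
A function $g\in L^2$ belongs to $S^p_p(\R^3)$ if and only if $\sum_ne^{\tau n^{1/(2p)}}\|\Pi_ng\|^2<\infty$ for some $\tau>0$; see \cite{GPR,CGPR}. For $p=1/(2s)$ this is \eqref{GS}.

\subsection{The Funk--Hecke formula and the eigenvalues}

Let $Y_l$ be a homogeneous harmonic polynomial of degree $l$ on $\R^3$, let $\kappa\in\mathbb S^2$, and let $|x|\le1$. The Funk--Hecke formula for circles (see \cite{Mul}) states that
\begin{equation}\label{FH}
\text{the mean of }Y_l\text{ over }\{\sigma\in\mathbb S^2:\sigma\cdot\kappa=x\}
\text{ equals }P_l(x)\,Y_l(\kappa).
\end{equation}

Let us derive \eqref{eigen} from \eqref{lift} and Lemma \ref{average}. For $g\in V_n$,
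\[
\mu^{-1/2}\cL g=-\int K(G+G_*)\,\mu_*\,dv_*\in E_n .
\]
As $K$ commutes with the exchange of $v$ and $v_*$, we have $(\cL g,h)=-\frac12\langle K(G+G_*),H+H_*\rangle$, so $\cL$ is symmetric. The map which sends $G$ to its homogeneous part $U$ of degree $n$ is a bijection from $E_n$ onto the homogeneous polynomials of degree $n$. Since $K$ preserves the homogeneous polynomials of each degree, the part of degree $n$ of $\mu^{-1/2}\cL g$ is $-K(U+U_*)(v,0)$.

When $v_*=0$, the vectors $v'$ and $v_*'$ have lengths $|v|\cos\theta$ and $|v|\sin\theta$, and make the angles $\theta$ and $\frac\pi2-\theta$ with $v$. For $U=|v|^{2k}Y_l(v)$, formula \eqref{FH} therefore gives
\[
-K(U+U_*)(v,0)=\lambda_{k,l}\,U(v).
\]
These polynomials, with $2k+l=n$, span the homogeneous polynomials of degree $n$. This proves \eqref{eigen}. The cases $k+l\le1$ give $G=1$, $v_i$ and $|v|^2-3$, that is, the space $\cN$.

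\subsection{The weak form of the collision operator}

For $f,g\in L^2$, the distribution $Q(\sqrt\mu f,\sqrt\mu\, g)$ is usually defined by
\[
\big(Q(\sqrt\mu f,\sqrt\mu\, g),\psi\big)=\langle F_*G,K\psi\rangle,\qquad\psi\in C_c^\infty(\R^3).
\]
By Taylor's formula and \eqref{circle},
\[
|A_\theta\psi-\psi|\le C_\psi\sin^2\theta\,\big(|v-v_*|+|v-v_*|^2\big).
\]
Thus $\|K\psi\|_\otimes<\infty$, and $\langle F_*G,K\psi\rangle$ is continuous in $(f,g)\in L^2\times L^2$. When $F$ and $G$ are polynomials, it equals $(\bG(f,g),\sqrt\mu\,\psi)$, by \eqref{lift} and the self-adjointness of $A_\theta$. By density, the extension \eqref{W} satisfies $\sqrt\mu\,\bG(f,g)=Q(\sqrt\mu f,\sqrt\mu\, g)$ for all $f,g\in L^2$.

\begin{thebibliography}{99}

\bibitem{BHRV} J.-M. Barbaroux, D. Hundertmark, T. Ried and S. Vugalter, \emph{Gevrey smoothing for weak solutions of the fully nonlinear homogeneous Boltzmann and Kac equations without cutoff for Maxwellian molecules}, Arch. Ration. Mech. Anal. \textbf{225} (2017), 601--661; arXiv:1509.01444.

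\bibitem{Bob} A. V. Bobylev, \emph{The theory of the nonlinear spatially uniform Boltzmann equation for Maxwell molecules}, Soviet Sci. Rev. Sect. C Math. Phys. Rev. \textbf{7} (1988), 111--233.

\bibitem{CGPR} M. Cappiello, T. Gramchev, S. Pilipovi\'c and L. Rodino, \emph{Anisotropic Shubin operators and eigenfunction expansions in Gelfand-Shilov spaces}, J. Anal. Math. \textbf{138} (2019), 857--870; arXiv:1609.06214.

\bibitem{CL} J.-Y. Chemin and N. Lerner, \emph{Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes}, J. Differential Equations \textbf{121} (1995), 314--328.

\bibitem{DLSS} R. Duan, S. Liu, S. Sakamoto and R. M. Strain, \emph{Global mild solutions of the Landau and non-cutoff Boltzmann equations}, Comm. Pure Appl. Math. \textbf{74} (2021), 932--1020.

\bibitem{GLX} L. Glangetas, H.-G. Li and C.-J. Xu, \emph{Sharp regularity properties for the non-cutoff spatially homogeneous Boltzmann equation}, Kinet. Relat. Models \textbf{9} (2016), 299--371; arXiv:1412.0185.

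\bibitem{GPR} T. Gramchev, S. Pilipovi\'c and L. Rodino, \emph{Classes of degenerate elliptic operators in Gelfand-Shilov spaces}, in: New Developments in Pseudo-Differential Operators, Birkh\"auser, Basel, 2009, 15--31.

\bibitem{IT} E. Ikenberry and C. Truesdell, \emph{On the pressures and the flux of energy in a gas according to Maxwell's kinetic theory, I}, J. Rational Mech. Anal. \textbf{5} (1956), 1--54.

\bibitem{ISV} C. Imbert, L. Silvestre and C. Villani, \emph{On the monotonicity of the Fisher information for the Boltzmann equation}, arXiv:2409.01183.

\bibitem{Kac} M. Kac, \emph{Foundations of kinetic theory}, Proc. Third Berkeley Symp. Math. Statist. Probab., vol. III, Univ. of California Press, 1956, 171--197.

\bibitem{Kar} I. Karlin, \emph{Fock-space formulation of the Boltzmann collision operator for Maxwell molecules}, arXiv:2609.00040.

\bibitem{LS} Y. Le Jan and A.-S. Sznitman, \emph{Stochastic cascades and 3-dimensional Navier--Stokes equations}, Probab. Theory Related Fields \textbf{109} (1997), 343--366.

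\bibitem{LMPX} N. Lerner, Y. Morimoto, K. Pravda-Starov and C.-J. Xu, \emph{Gelfand-Shilov smoothing properties of the radially symmetric spatially homogeneous Boltzmann equation without angular cutoff}, J. Differential Equations \textbf{256} (2014), 797--831; arXiv:1212.4712.

\bibitem{Mul} C. M\"uller, \emph{Spherical Harmonics}, Lecture Notes in Math. \textbf{17}, Springer, 1966.

\bibitem{Tan} H. Tanaka, \emph{Probabilistic treatment of the Boltzmann equation of Maxwellian molecules}, Z. Wahrsch. Verw. Gebiete \textbf{46} (1978), 67--105.

\bibitem{Vil} C. Villani, \emph{Fisher information estimates for Boltzmann's collision operator}, J. Math. Pures Appl. \textbf{77} (1998), 821--837.

\bibitem{WU} C. S. Wang Chang and G. E. Uhlenbeck, \emph{On the propagation of sound in monatomic gases}, Univ. of Michigan report, 1952; reprinted in Studies in Statistical Mechanics, vol. V, North-Holland, 1970.

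\end{thebibliography}

\end{document}
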